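\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of reducibility of commuting varieties of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}

\medskip
We give a short proof of Kova\v{c}evi\'{c}'s theorem on reducibility of the variety $C_m(L)$ of commuting $m$-tuples in a simple Lie algebra $L$. An open mapping argument shows that reducibility passes from a subdiagram to the whole Dynkin diagram, with no further hypotheses. This leaves the types $A_3$, $C_2$, $G_2$ and $D_5$, each of which is settled by the linear independence of a few explicit vectors. The proof also shows that $C_3(L)$ is reducible in the types $D_5,\dots,D_9$ and $E_6$, which the original theorem does not cover.

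\section{Introduction}

Let $L$ be a Lie algebra over an algebraically closed field $F$ of characteristic zero, and let $m\geq 1$. The \textbf{$m$-th commuting variety of $L$} is the closed subset
\[
C_m(L)=\{(x_1,\dots,x_m)\in L^m : [x_i,x_j]=0 \text{ for all } i,j\}
\]
of $L^m$.

Richardson \cite{Ric} proved irreducibility of $C_2(L)$ for reductive $L$. Longer tuples were first studied in type $A$. For $m\geq4$, the variety $C_m(\mathfrak{sl}_n)$ is irreducible exactly when $n\leq 3$ \cite{Ger,Gur}. The variety $C_3(\mathfrak{sl}_n)$ is irreducible for $n\leq 10$ \cite{Siv} and reducible for large $n$ \cite{Gur,HO}.

The other types were treated by Kova\v{c}evi\'{c} \cite{Kov}. The Theorem on Adding Diagonals of that paper extends \cite[Proposition 2.1]{HO} beyond type $A$. It deduces reducibility of $C_m(L)$ from that of $C_m(L')$, where $L'$ is given by a subdiagram, provided that $C_m(L')$ has an extra component which is large enough or generically reduced. Suitable components are then found by tangent space calculations in types $A_3$, $C_2$, $G_2$, and by dimension estimates in types $D$ and $E_7$, the last with the help of GAP.

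We keep the plan of passing to subdiagrams, but replace both steps. First we show that the passage needs no hypothesis on the components (Theorem \ref{adding}). After that, no component has to be found, and no dimension or tangent space of $C_m(L)$ has to be computed. It is enough to write down one commuting tuple which violates a linear dependence satisfied by all tuples from Cartan subalgebras. Four such tuples give the following result.

\begin{theorem}\label{main}
For a simple Lie algebra $L$, each of the following conditions implies that $C_m(L)$ is reducible:
\begin{enumerate}
\item[(1)] $m\geq 4$, and $L$ is isomorphic to neither $\mathfrak{sl}_2$ nor $\mathfrak{sl}_3$;
\item[(2)] $m=3$, and $L$ has type $B_l$ or $C_l$ $(l\geq2)$, $D_l$ $(l\geq 5)$, $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Kov}, whose second part requires $l\geq10$ in type $D_l$ and omits $E_6$. We have not found the six additional cases in the literature. Outside type $A$, the only variety with $m\geq3$ that Theorem \ref{main} leaves undecided is $C_3(\mathfrak{so}_8)$.

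Both of our tools have earlier sources. The transversality of a Levi subalgebra to adjoint orbits, used in Section 3, is standard. See \cite[Propositions 2.11 and 2.18]{Gun} for a formulation by \'etale maps, which includes commuting pairs. Our test for reducibility is a variant of the argument of \cite{Ger,Gur}, which bounds the dimension of the algebra generated by a limit of simultaneously diagonalizable tuples. Rank conditions are used in a similar way for symmetric pairs in \cite[Section 4]{Yak}. The main new ingredient is the triple in $\mathfrak{so}_{10}$ of Section 4.3, which replaces the calculations of \cite{Kov} for triples in both type $D$ and type $E$.

Section 2 fixes notation and gives the test for reducibility. Section 3 treats the passage to subdiagrams. Section 4 contains the four tuples and completes the proof of Theorem \ref{main}. No result of \cite{Kov} is used.

\section{Preliminaries}

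\subsection{Notation}

From now on $L$ is simple. Its adjoint group $G$ acts diagonally on $L^m$ and preserves $C_m(L)$. We write $C_L(x)$ for the centralizer of $x\in L$. All topological terms refer to the Zariski topology.

Fix a Cartan subalgebra $H$, with root system $\Phi$, base $\Delta$ and root spaces $L_\alpha$. Let $\Delta'\subset\Delta$ be a nonempty connected set of vertices of the Dynkin diagram, and put $\Phi'=\Phi\cap\mathrm{span}(\Delta')$. The spaces $L_\alpha$ with $\alpha\in\Phi'$ generate a simple subalgebra $L'$ with root system $\Phi'$. Put
\[
Z=\bigcap_{\alpha\in\Delta'}\ker\alpha\subset H,\qquad
M=L'+H=L'\oplus Z,\qquad
N=\bigoplus_{\alpha\in\Phi\setminus\Phi'}L_\alpha .
\]
Thus $M$ is a Levi subalgebra with center $Z$, and we have $L=M\oplus N$ and $[M,N]\subset N$. Finally, let
\[
U=\{x\in M:\det(\ad x|_N)\neq0\},
\]
an open subset of $M$.

\subsection{Basic results about simple Lie algebras}

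We use three textbook facts \cite[Sections 8, 15, 16 and 23]{Hum}. Commuting semisimple elements of $L$ lie in a common Cartan subalgebra. All Cartan subalgebras are conjugate under $G$. The regular semisimple elements, whose centralizers are Cartan subalgebras, form a nonempty open subset of $L$.

\begin{lemma}\label{U}
(1) If $x\in U$, then $[L,x]+M=L$ and $C_L(x)\subset M$.

(2) For every $y\in L'$ there is $z\in Z$ with $y+z\in U$.
\end{lemma}

\begin{proof}
(1) The map $\ad x$ preserves both summands of $L=M\oplus N$ and is bijective on $N$.

(2) Define $h\in Z$ by $\alpha(h)=1$ for all $\alpha\in\Delta\setminus\Delta'$. The nonzero coefficients of a root with respect to $\Delta$ all have the same sign, so no root in $\Phi\setminus\Phi'$ vanishes on $h$. Hence $\det(\ad(y+th)|_N)$ is a polynomial in $t$ with leading coefficient $\det(\ad h|_N)\neq0$. Take $z=th$, where $t$ is not a zero of this polynomial.
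\end{proof}

\subsection{A tool from algebraic geometry}

We need the algebraic version of the fact that submersions are open.

\begin{theorem}\label{open}
A morphism of smooth irreducible varieties whose differential is surjective at every point is an open map.
\end{theorem}

Indeed, such a morphism is smooth, in particular flat, and flat morphisms of varieties are open \cite[Chapter III, Proposition 10.4 and Exercise 9.1]{Har}.

\subsection{Basic results about $C_m(L)$}

Call a point of $C_m(L)$ a \textbf{semisimple tuple} if all its entries are semisimple. By Section 2.2, the set of semisimple tuples is $G\cdot H^m$. The next lemma is well known.

\begin{lemma}\label{dense}
The variety $C_m(L)$ is irreducible if and only if the semisimple tuples are dense in it.
\end{lemma}

\begin{proof}
The set $G\cdot H^m$ is an image of $G\times H^m$, so its closure is irreducible. Conversely, it contains the nonempty open subset of $C_m(L)$ on which $x_1$ is regular semisimple, because there all $x_i$ lie in the Cartan subalgebra $C_L(x_1)$. So it is dense if $C_m(L)$ is irreducible.
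\end{proof}

Linear dependence of $k$ vectors is a closed condition, given by the vanishing of $k\times k$ minors. This yields our test.

\begin{corollary}\label{test}
The variety $C_m(L)$ is reducible in each of the following situations:
\begin{enumerate}
\item[(1)] $L$ contains $k$ linearly independent commuting elements $x_1,\dots,x_k$, where $\rank(L)<k\leq m$;
\item[(2)] $L=\mathfrak{so}_{10}$, $m\geq3$, and there are commuting $x_1,x_2,x_3\in L$ whose six matrix products $x_ix_j$ $(1\leq i\leq j\leq3)$ are linearly independent.
\end{enumerate}
\end{corollary}

\begin{proof}
Extend the given tuple by zeros to a point of $C_m(L)$. By Lemma \ref{dense}, it suffices to show that the vectors in question are linearly dependent for every semisimple tuple.

(1) The entries of a semisimple tuple lie in a Cartan subalgebra, whose dimension is less than $k$.

(2) In a suitable basis of $F^{10}$, a given Cartan subalgebra of $\mathfrak{so}_{10}$ consists of the matrices $\diag(t_1,\dots,t_5,-t_1,\dots,-t_5)$. A product of two of them lies in the space of matrices $\diag(s_1,\dots,s_5,s_1,\dots,s_5)$, which has dimension five.
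\end{proof}

\section{Theorem on Adding Diagonals}

The following theorem removes the hypotheses on components from \cite[Corollaries 3.3 and 3.5]{Kov}.

\begin{theorem}\label{adding}
Let $L'\subset L$ be the simple subalgebra given by a connected subdiagram of the Dynkin diagram of $L$. If $C_m(L')$ is reducible, then so is $C_m(L)$.
\end{theorem}

\begin{proof}
Suppose that $C_m(L)$ is irreducible, and let $O\subset(L')^m$ be any open set that meets $C_m(L')$. We will find a semisimple tuple of $L'$ in $O$. By Lemma \ref{dense}, this shows that $C_m(L')$ is irreducible.

Let $\pi:L\to L'$ be the projection along $Z\oplus N$, and put
\[
\Omega=\{(x_1,\dots,x_m)\in U\times L^{m-1}:(\pi(x_1),\dots,\pi(x_m))\in O\}.
\]
This is an open subset of the vector space $M\times L^{m-1}$. It meets $C_m(L)$: take a point of $O\cap C_m(L')$ and add to its first entry the element of $Z$ provided by Lemma \ref{U}(2).

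Consider the action map $G\times\Omega\to L^m$. Its differential at $(1,x_1,\dots,x_m)$ is
\begin{gather*}
L\times M\times L^{m-1}\to L^m,\\
(\xi,v_1,\dots,v_m)\mapsto([\xi,x_1]+v_1,\dots,[\xi,x_m]+v_m).
\end{gather*}
By Lemma \ref{U}(1), a choice of $\xi$ and $v_1$ gives any prescribed first entry, and then $v_2,\dots,v_m$ give any remaining entries. So the differential is surjective at these points, and by $G$-equivariance at all points. By Theorem \ref{open}, the set $G\cdot\Omega$ is open in $L^m$.

Since $G\cdot\Omega$ meets $C_m(L)$, it contains a semisimple tuple by Lemma \ref{dense}. Conjugating, we obtain a semisimple tuple $(x_1,\dots,x_m)\in\Omega$. Lemma \ref{U}(1) gives $x_i\in C_L(x_1)\subset M$, so $x_i-\pi(x_i)\in Z$ for all $i$. As $Z$ is central in $M$, the elements $\pi(x_i)$ commute, and each $\ad\pi(x_i)|_{L'}=\ad x_i|_{L'}$ is diagonalizable. Hence $(\pi(x_1),\dots,\pi(x_m))$ is a semisimple tuple of $L'$ lying in $O$.
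\end{proof}

\section{Application to reducibility of $C_m(L)$}

We now apply Corollary \ref{test} to four Lie algebras, and Theorem \ref{adding} to the diagrams that contain theirs.

\subsection{Reducibility of $C_m(L)$ for $m\geq4$ in types $A,D,E$}

We use the classical example of \cite{Ger,Gur}. The matrices
\begin{equation}\label{block}
\begin{bmatrix}0&B\\0&0\end{bmatrix},\qquad B\text{ a }2\times2\text{ matrix},
\end{equation}
form an abelian subalgebra of dimension $4$ in $\mathfrak{sl}_4$, which has rank $3$. By Corollary \ref{test}(1), $C_m(\mathfrak{sl}_4)$ is reducible for $m\geq4$. Theorem \ref{adding}, applied to a subdiagram of type $A_3$, gives:

\begin{theorem}\label{ADE}
If $m\geq4$ and $L$ has type $A_l$ $(l\geq3)$, $D_l$ $(l\geq4)$, $E_6$, $E_7$ or $E_8$, then $C_m(L)$ is reducible.
\end{theorem}

\subsection{Reducibility of $C_m(L)$ for $m\geq3$ in types $B,C,F,G$}

The matrices (\ref{block}) with $B$ symmetric form an abelian subalgebra of dimension $3$ in $\mathfrak{sp}_4$. (The triple of \cite[Section 4.2]{Kov} spans a conjugate subalgebra.)

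In type $G_2$, let $\alpha$ be the short and $\beta$ the long simple root. The three-dimensional space
\[
L_{2\alpha+\beta}\oplus L_{3\alpha+\beta}\oplus L_{3\alpha+2\beta}
\]
is abelian, because the coefficient of $\alpha$ in a root is at most $3$.

Both Lie algebras have rank $2$, so Corollary \ref{test}(1) applies to them for $m\geq3$. The diagram $B_2=C_2$ of $\mathfrak{sp}_4$ is a subdiagram of $B_l$, $C_l$ and $F_4$. With Theorem \ref{adding} we obtain:

\begin{theorem}\label{BCFG}
If $m\geq3$ and $L$ has type $B_l$ or $C_l$ $(l\geq2)$, $F_4$ or $G_2$, then $C_m(L)$ is reducible.
\end{theorem}

\subsection{Reducibility of $C_m(L)$ for $m\geq3$ in types $D_l$ $(l\geq5)$ and $E$}

Fix $\iota\in F$ with $\iota^2=-1$. For a column vector $a\in F^3$ put
\[
A_a=\begin{bmatrix}
0&-a_3&a_2\\
a_3&0&-a_1\\
-a_2&a_1&0\\
\iota a_1&\iota a_2&\iota a_3
\end{bmatrix}.
\]
This is the matrix of the map $u\mapsto(a\times u,\ \iota\,a^Tu)$.\footnote{Up to a rescaling of the last coordinate, this is the product of two pure quaternions. Looking for $4\times3$ blocks was suggested by the rank four states on $\mathbb{C}^3\otimes\mathbb{C}^3$ of \cite{BDM}, which are invariant under partial transposition.} Direct multiplication, or Lagrange's identity for cross products, gives
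\begin{equation}\label{product}
A_a^TA_b=(a^Tb)I_3-ab^T-ba^T.
\end{equation}

Using blocks of sizes $3,4,3$, define
\[
J=\begin{bmatrix}0&0&I_3\\0&-I_4&0\\I_3&0&0\end{bmatrix},\qquad
X_a=\begin{bmatrix}0&A_a^T&0\\0&0&A_a\\0&0&0\end{bmatrix}.
\]
Since $J$ is symmetric and invertible, we may realize $\mathfrak{so}_{10}$ as the Lie algebra of all matrices $X$ for which $JX$ is antisymmetric. We have
\[
JX_a=\begin{bmatrix}0&0&0\\0&0&-A_a\\0&A_a^T&0\end{bmatrix},\qquad
X_aX_b=\begin{bmatrix}0&0&A_a^TA_b\\0&0&0\\0&0&0\end{bmatrix}.
\]
The first formula shows that $X_a\in\mathfrak{so}_{10}$. The second shows that $X_aX_b=X_bX_a$, because the right side of (\ref{product}) is symmetric in $a$ and $b$.

Let $e_1,e_2,e_3$ be the standard basis of $F^3$, and put $x_i=X_{e_i}$. By (\ref{product}), the upper right blocks of $x_1^2,x_2^2,x_3^2$ are
\[
\diag(-1,1,1),\qquad\diag(1,-1,1),\qquad\diag(1,1,-1),
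\]
which form a basis of the diagonal $3\times3$ matrices. For $i<j$, the upper right block of $x_ix_j$ is $-e_ie_j^T-e_je_i^T$, and these three blocks form a basis of the symmetric matrices with zero diagonal. So the six products are linearly independent. By Corollary \ref{test}(2), $C_m(\mathfrak{so}_{10})$ is reducible for $m\geq3$.

The diagram $D_5$ is a subdiagram of $D_l$ for $l\geq5$, and of $E_6$, $E_7$ and $E_8$. Theorem \ref{adding} therefore gives:

\begin{theorem}\label{DE}
If $m\geq3$ and $L$ has type $D_l$ $(l\geq5)$, $E_6$, $E_7$ or $E_8$, then $C_m(L)$ is reducible.
\end{theorem}

Theorems \ref{ADE} and \ref{BCFG} prove part (1) of Theorem \ref{main}, and Theorems \ref{BCFG} and \ref{DE} prove part (2). \qed

\end{document}
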